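\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemme}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newtheorem{conj}{Conjecture}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathbb T}
\newcommand{\W}{\mathbf W}
\newcommand{\D}{\mathcal D}
\newcommand{\B}{\mathcal B}
\newcommand{\eps}{\varepsilon}

\title{On the domain of meromorphy of multivariate Euler products with arbitrary coefficients.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We extend Delabarre's natural boundary theorem from Euler products of one integral polynomial $h(p^{-s_1},\dots,p^{-s_n},p^{-c})$ to rational local factors whose coefficients vary arbitrarily with $p$. Once factors in a single monomial are set aside, a lower bound for the modulus of a leading coefficient suffices. The constant $1$ in this bound is optimal: below it we construct entire Euler products with irreducible local factors $1+a_pp^{-s_1}+b_pp^{-s_2}$. As an application we find, unconditionally, the maximal domain of meromorphy of the Kurokawa--Ochiai zeta functions of elliptic curves, algebraic tori and number rings.
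\end{abstract}

\tableofcontents

\section{Introduction.}

Let $n\ge2$. We ask how far a product $\prod_p h_p(p^{-s_1},\dots,p^{-s_n})$ can be continued when the $h_p$ are rational functions of bounded degree and no formula for their coefficients is given.

In one variable, Estermann \cite{E} showed that the Euler product of a non-cyclotomic $h\in1+X\Z[X]$ has the imaginary axis as natural boundary. Kurokawa \cite{K} and Moroz \cite{M} allowed virtual characters as coefficients. For coefficients that are polynomials in $p$, the expected answer is the following (see \cite{dSW}).

\begin{conj}[du Sautoy--Rudnick]\label{conj}
Let $h=1+\sum_{j\ge1,\,k\ge0}a_{jk}X^jY^k\in\Z[X,Y]$ be nonconstant, with no cyclotomic factor. Then $\Re s=\max\{k/j:a_{jk}\ne0\}$ is a natural boundary for $\prod_ph(p^{-s},p)$.
\end{conj}

Bhowmik and Schlage-Puchta \cite{BS} showed that zeros and poles need not accumulate on this line, in which case Estermann's method gives nothing.

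In several variables, Estermann's theorem was extended by Bhowmik, Essouabri and Lichtin \cite{BEL} and by Delabarre \cite{D1}. Euler products of a multivariate rational function are also the subject of the recent memoir \cite{CV}, whose text we have not been able to consult.

Our starting point is \cite{D2}. Let $c\in\Z\setminus\{0\}$, and let $h\in\Z[X_1,\dots,X_{n+1}]$ satisfy $h(0,\dots,0,X_{n+1})=1$ and have no cyclotomic factor. The product
\begin{equation}\label{pseudo}
\prod_ph(p^{-s_1},\dots,p^{-s_n},p^{-c})
\end{equation}
is meromorphic on the tube where $\alpha\cdot\Re s+kc>0$ for all nonconstant monomials $X^\alpha X_{n+1}^k$ of $h$. For a facet $F$ of the base of this tube, let $[h]_F$ be the sum of the terms whose affine form vanishes on $F$. It is a polynomial in one monomial. By \cite[Theorem 1]{D2}, $F$ is a natural boundary if the exponents $\alpha$ have rank at least $2$, the polynomial $[h]_F$ has simple roots, and
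\begin{center}
(H)\quad every term of $h$ whose exponent $\alpha$ is normal to $F$ belongs to $[h]_F$.
\end{center}
This answered a question of Kurokawa and Ochiai \cite{KO} on the Igusa zeta function
\[
Z^{\rm ring}(s;R)=\sum_{m_1,\dots,m_n\ge1}\frac{|\mathrm{Hom}(R,\Z/m_1\cdots m_n\Z)|}{m_1^{s_1}\cdots m_n^{s_n}}
\]
of $R=\Z[T,T^{-1}]$. For most rings, however, $|\mathrm{Hom}(R,\mathbb F_p)|$ is not a polynomial in $p$, and $Z^{\rm ring}$ is not of the form \eqref{pseudo}.

We remove the requirement that the local factors come from one polynomial, together with (H) and the condition on simple roots. The proof uses no property of any $L$-function, because a differential operator annihilates all those that could interfere. When local zeros enter the tube, they accumulate as in \cite{E,D2}. When they stay outside, we show that any continuation must still detect them; this rests on the convergence of $\sum1/(p\log p)$. We do not settle Conjecture~\ref{conj}. For the products \eqref{pseudo}, Corollary~\ref{cor} shows that this one-variable problem is all that remains.

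\medskip\noindent\textbf{Notation:}
The letters $p,q$ denote primes, $\N=\{0,1,\dots\}$, and $\T$ is the unit circle. We write $X=(X_1,\dots,X_n)$, $\sigma=\Re s$ and $p^{-s}=(p^{-s_1},\dots,p^{-s_n})$. Implied constants do not depend on $p$. Fix a nonempty finite set $A\subset\N^n\setminus\{0\}$ and real numbers $\kappa_\alpha$ $(\alpha\in A)$, and put
\[
\ell_\alpha(\sigma)=\alpha\cdot\sigma-\kappa_\alpha,\qquad
\W(\delta)=\{s\in\C^n:\ell_\alpha(\sigma)>\delta\ \ \forall\alpha\in A\},\qquad \Pi=\W(0)\cap\R^n .
\]
A facet $F$ of $\Pi$ lies in a hyperplane $\ell(\sigma):=\gamma\cdot\sigma-\beta=0$, with $\gamma\in\N^n$ primitive. The set $A_F=\{\alpha:\ell_\alpha|_F=0\}$ consists of multiples of $\gamma$, which we order by size.

\begin{defi}
A sequence of polynomials $(P_p)$ is \emph{admissible} if
\[
P_p(X)=1+\sum_{\alpha\in A}a_\alpha(p)\,p^{\kappa_\alpha}X^\alpha
\]
with bounded complex numbers $a_\alpha(p)$.
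\end{defi}

We consider the functions
\begin{equation}\label{Z}
Z(s)=L(s)\prod_ph_p(p^{-s}),\qquad h_p=P_p/Q_p,
\end{equation}
where $(P_p)$ and $(Q_p)$ are admissible. The optional factor $L$ is any finite product of functions $L_\mu(\mu\cdot s)$, with $\mu\in\N^n\setminus\{0\}$ and $L_\mu\not\equiv0$ meromorphic on some right half-plane. Thus $Z$ is meromorphic where all the $\sigma_i$ are large. All paths of continuation start there.

\section{Statements of main results.}

\begin{defi}
A facet $F$ is a \emph{natural boundary} if $Z$ cannot be continued meromorphically along any path which ends in $F+i\R^n$ and otherwise lies in $\W(0)$. If $Z$ is meromorphic on $\W(0)$ and all facets are natural boundaries, we call $\W(0)$ the \emph{maximal domain of meromorphy}.
\end{defi}

When $Z$ is meromorphic on $\W(0)$, this is a natural boundary in the strong sense of \cite{D2}. The example $\prod_p(1-p^{-\gamma\cdot s})=1/\zeta(\gamma\cdot s)$ shows that factors in $X^\gamma$ alone must be set aside. They may be placed in $L$, and we assume:
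\begin{center}
(G)\quad for large $p$, $P_p$ and $Q_p$ are coprime and have no factor $1-\lambda X^\gamma$ with $\lambda\in\C^*$.
\end{center}

\begin{theo}\label{main}
Let $F$ be a facet for which {\rm(G)} holds. Then $F$ is a natural boundary for \eqref{Z} in each of the following cases.
\begin{enumerate}
\item[(a)] For the largest $e\in A_F$, the coefficient of $P_p$ satisfies $\limsup_p|a_e(p)|>1$.
\item[(b)] The $\kappa_\alpha$ are integers, and there is $C>0$ with the following property. For large $p$ and for each of $P_p,Q_p$, the largest $e\in A_F$ with $|a_e(p)|>C/p$, if there is one, satisfies $|a_e(p)|\ge1-C/p$. Moreover, for infinitely many $p$ there is one for $P_p$ or $Q_p$.
\end{enumerate}
\end{theo}

For instance, if $Q_p=1$ and the $\kappa_\alpha$ are integers, it suffices that $|a_e(p)|\ge1$ for the largest $e\in A_F$ and all $p$. The other coefficients are arbitrary. For coefficients of arithmetic origin, no size condition is needed.

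\begin{defi}
Let $r\ge0$, $\omega\in\R^r$ and $z(p)\in\T^r$. Let $\mathcal H$ be a finite set of polynomials $H(X)$ with $H(0)=1$, whose coefficients are Laurent polynomials in $t,y_1,\dots,y_r$ over the algebraic integers. Suppose that $\mathcal H$ is stable under $\mathrm{Gal}(\overline\Q/\Q)$. Partition the large primes into classes $\mathcal P_H$ $(H\in\mathcal H)$, along each of which $z(p)$ accumulates at every point of $\T^r$. For $p\in\mathcal P_H$, let $P_p$ be $H$ evaluated at $t=p$, $y_i=p^{\omega_i}z_i(p)$. We call such a sequence \emph{arithmetic}. The \emph{weight} of $t^ky^mX^\alpha$ is $k+m\cdot\omega$.
\end{defi}

This covers coefficients built from $p$ and Artin characters, from $p$ and the Frobenius traces of an elliptic curve over $\Q$, or from $p$ and $p^{-c}$ with $c\in\C\setminus\R$.

\begin{theo}\label{arith}
Let $(P_p)$ and $(Q_p)$ be arithmetic. Let $A$ be the set of nonzero exponents that occur, and let $\kappa_\alpha$ be the largest weight with which $X^\alpha$ occurs. Then every facet satisfying {\rm(G)} is a natural boundary for \eqref{Z}.
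\end{theo}

One might hope that in Theorem~\ref{main} it is enough for $|a_e(p)|$ to be bounded away from zero. This is false, and the constant $1$ cannot be lowered.

\begin{theo}\label{sharp}
Let $\rho_1,\rho_2>0$ and $\rho_1+\rho_2<1$. There are $a_p,b_p\in\C$ with $|a_p|=\rho_1$ and $|b_p|=\rho_2$ such that $\prod_p(1+a_pp^{-s_1}+b_pp^{-s_2})$ extends to an entire function on $\C^2$.
\end{theo}

By contrast, if $\rho_1\ge1$ and $\rho_2>0$, Theorem~\ref{main} makes the facet $\sigma_1=0$ a natural boundary for every choice of arguments.

The theorem of \cite{D2} is contained in the following special case.

\begin{cor}\label{cor}
Let $F$ be a facet for \eqref{pseudo}. Write $h=h_1h_2$, where $h_1$ collects the irreducible factors lying in $\Z[X^\gamma,X_{n+1}]$ and both factors have constant term $1$.
\begin{enumerate}
\item[(i)] If $[h_2]_F\ne1$, then $F$ is a natural boundary.
\item[(ii)] If $[h_2]_F=1$, then $F$ is a natural boundary if and only if $\Re(\gamma\cdot s)=\beta$ is one for the one-variable Euler product of $h_1$.
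\item[(iii)] Hypothesis {\rm(H)} alone implies that $F$ is a natural boundary.
\end{enumerate}
\end{cor}

Finally we return to Igusa zeta functions. Put
\[
\mathcal M(d,\kappa)=\Big\{s\in\C^n:\ \sum_{i\in I}\sigma_i>d|I|-\kappa\ \text{ for all nonempty }I\subseteq\{1,\dots,n\}\Big\}.
\]

\begin{theo}\label{igusa}
Let $R$ be a finitely generated commutative ring. The maximal domain of meromorphy of $Z^{\rm ring}(s;R)$ is
\begin{enumerate}
\item[(i)] $\mathcal M(1,\frac12)$, if $R=\Z[x,y]/(y^2-x^3-ax-b)$ with $4a^3+27b^2\ne0$;
\item[(ii)] $\mathcal M(d,1)$, if $R\otimes\Q$ is the coordinate ring of a torus of dimension $d\ge1$;
\item[(iii)] $\mathcal M(0,0)$, if $R$ is an order in a number field other than $\Q$.
\end{enumerate}
\end{theo}

The case $R=\Z[T,T^{-1}]$ of (ii) is \cite[Theorem 3]{D2}. For a related one-variable product attached to an elliptic curve, du Sautoy \cite{dS} obtained a natural boundary under the generalized Riemann hypothesis.

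\section{Proof of Theorem \ref{main}.}

\subsection{Meromorphic continuation.}

The first result follows Estermann and Kurokawa. We need it only for the applications.

\begin{prop}\label{cont}
Let $g_p$ be elements of a compact group. Suppose that $\prod_p\det(1-\varrho(g_p)p^{-z})$ continues meromorphically to $\Re z>0$ for every finite-dimensional representation $\varrho$. Let $\chi_j$ be finitely many virtual characters, $k_j\in\R$ and $\alpha_j\in\N^n\setminus\{0\}$. Then $\prod_p(1+\sum_j\chi_j(g_p)p^{k_j-\alpha_j\cdot s})$ is meromorphic where $\alpha_j\cdot\sigma>k_j$ for all $j$.
\end{prop}

\begin{proof}
By induction on $N$, there are virtual representations $\varrho_m$ such that $1+\sum\chi_jY_j$ and $\prod_{0<|m|<N}\det(1-\varrho_mY^m)$ agree in degrees less than $N$. Put $Y_j=p^{k_j-\alpha_j\cdot s}$. Where all $\alpha_j\cdot\sigma-k_j$ exceed $\delta$, their quotient is $1+O(p^{-N\delta})$ for large $p$. Take $N\delta>1$ and multiply over $p$.
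\end{proof}

For arbitrary coefficients we continue a derivative of $\log Z$ instead. For $u\in\C^n$ let $\partial_u=\sum u_i\,\partial/\partial s_i$. We say that $\D=\partial_{u_1}\cdots\partial_{u_k}$, with $k\ge1$, \emph{kills} a set $\Gamma\subset\Z^n$ if each $\mu\in\Gamma$ satisfies $\mu\cdot u_j=0$ for some $j$. Then $\D$ annihilates every holomorphic function of $\mu\cdot s$.

\begin{lemme}\label{ridge}
Suppose that $Z$ has been continued along a path in $\W(0)$ to a point $s^1\in\W(0)$. There are a finite set $\Gamma\subset\Z^n\setminus\{0\}$ and a neighbourhood of $s^1$ on which
\[
\D\log Z=\sum_p\D\log h_p(p^{-s})
\]
for every $\D$ that kills $\Gamma$. On this neighbourhood, all but finitely many $(P_pQ_p)(p^{-s})$ are free of zeros, and the corresponding terms form a uniformly convergent series.
\end{lemme}

\begin{proof}
The path lies in some $\W(\delta)$ with $\delta>0$. For large $p$, expanding the logarithm gives
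\[
\log h_p(p^{-s})=\sum_{\mu\in\Gamma}c_\mu(p)p^{-\mu\cdot s}+O(p^{-2})\qquad(s\in\W(\delta)),
\]
where $\Gamma$ consists of the nonempty sums of at most $2/\delta$ elements of $A$. Add to $\Gamma$ the vectors occurring in $L$. By Cauchy's estimates, the series in the statement is meromorphic on $\W(\delta)$. It equals $\D\log Z$ at the start of the path, hence along all of it.
\end{proof}

\subsection{The local zeros.}

Fix a facet $F$ satisfying (G). By convexity, a continuation which reaches $F+i\R^n$ also reaches a point whose real part is in the relative interior of $F$. So we fix a point $\sigma^0$ of this relative interior.

Complete $\gamma$ to a basis $\gamma,\gamma_2,\dots,\gamma_n$ of $\Z^n$, and use the coordinates
\[
w=\gamma\cdot s-\beta,\qquad v=(v_j)_{2\le j\le n},\quad v_j=\gamma_j\cdot(s-\sigma^0),\qquad T=p^{-w}.
\]
We write $P_p$ also for $P_p(p^{-s})$, and likewise $Q_p$ and $h_p$. Then $P_p$ is a Laurent polynomial of bounded degree in $T$ and the $p^{-v_j}$. It is \emph{periodic}, meaning of period $2\pi i/\log p$ in each coordinate. With the supremum norm on $\R^{n-1}$, put
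\[
\B(\eta)=\{|\Re w|\le\eta,\ |\Re v|\le\eta\},\qquad V_p=\{s:P_pQ_p=0\}.
\]
The number $\eta>0$ will always be small.

\begin{lemme}\label{ax}
Let $p$ be large, and let $S$ be an irreducible component of $V_p$ which meets $\B(\eta)$. Then $S$ is not a hyperplane, $S\not\subset V_q$ for $q\ne p$, and $h_p$ has nonzero order along $S$.
\end{lemme}

\begin{proof}
Suppose that $S$ is a hyperplane. By linear independence of exponentials, two exponents $\alpha\ne\alpha'$ of $P_pQ_p$ have $(\alpha-\alpha')\cdot s$ constant on $S$. So $S=\{\mu\cdot s=\text{const}\}$, with $\mu$ in a fixed finite set of primitive vectors. If $\mu=\pm\gamma$, then $P_pQ_p$ has a factor $1-\lambda X^\gamma$, contrary to (G). For any other $\mu$, the real hyperplane through $\sigma^0$ with normal $\mu$ enters $\Pi$. Since $\eta$ is small, $S$ then meets a fixed $\W(\delta)$ with $\delta>0$. This is impossible for large $p$.

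Next we use Ax's theorem \cite{Ax}: if holomorphic functions $f_1,\dots,f_N$ on a polydisc are $\Q$-linearly independent modulo constants, then the $f_i$ and $e^{f_i}$ generate a field of transcendence degree at least $N+\operatorname{rank}(df_i)$ over $\C$. Suppose that $S\subset V_q$. Consider the $2n$ functions $-s_i\log p$ and $-s_i\log q$ on a chart of $S$. The rank is $n-1$, and the transcendence degree is at most $n+2(n-1)<2n+(n-1)$. So $(a\log p+b\log q)\cdot s$ is constant on $S$ for some $a,b\in\Q^n$, not both zero. As $\log p/\log q$ is irrational, $S$ is a hyperplane, a contradiction.

The last assertion holds because $P_p$ and $Q_p$ are coprime.
\end{proof}

We shall show that one of the following holds, and that each prevents continuation.
\begin{enumerate}
\item[(I)] For every $\eta$, infinitely many $V_p$ meet $\B(\eta)\cap\{\Re w>0\}$.
\item[(II)] For every $\eta$, infinitely many $V_p$ meet $\B(\eta)$. Moreover, there are $\eta_0,C_0>0$ such that, for large $p$,
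\[
-\frac{C_0}{p\log p}\le\Re w\le0\qquad\text{on }V_p\cap\B(\eta_0).
\]
\end{enumerate}
Case (II) occurs even for \eqref{pseudo}. An example is $h=(1-X_1+X_1X_3)(1-X_2+X_2X_3)+X_1X_2X_3^3$ with $c=1$, whose local factors have no zero in $\W(0)$.

Let $p$ run through some infinite set of primes. We may lower the $\kappa_\alpha$, as long as $(P_p)$ stays admissible on this set; we keep $F$ fixed, and $A_F$ shrinks accordingly. If $A_F$ becomes empty, then $P_p=1+o(1)$ on $\B(\eta)$. Otherwise let $e=d\gamma$ be its largest element, and suppose that $|a_e(p)|\ge1/2$.

Let $J_p$ be the mean of $\log|P_pT^{-d}|$ on $\{\Re w=-\eta,\ \Re v=0\}$; this is a normalized value of the Ronkin function. Put $a_0=1$ and $\kappa_0=0$. On this set each monomial $p^{\kappa_\alpha-\kappa_e}X^{\alpha-e}$ with $\alpha\ne e$ has modulus at most $p^{-\eta}$. Hence, with CT denoting the constant term in $X$,
\begin{equation}\label{J}
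J_p=\log|a_e(p)|+\Re\,\mathrm{CT}\log\Big(1+\sum_{\alpha\in A\cup\{0\},\ \alpha\ne e}\frac{a_\alpha(p)}{a_e(p)}\,p^{\kappa_\alpha-\kappa_e}X^{\alpha-e}\Big).
\end{equation}
In particular $J_p=\log|a_e(p)|+o(1)$, and for large $p$ it does not depend on $\eta$.

\begin{lemme}\label{jensen}
In this situation $P_p$ has zeros in $\B(\eta)$ for all large $p$. If {\rm(I)} fails, then $J_p\le0$ for large $p$, and these zeros satisfy $0\le-\Re w\ll|J_p|/\log p$.
\end{lemme}

\begin{proof}
On $\B(2\eta)$ we have $P_p=1+\sum_{k\gamma\in A_F}a_{k\gamma}(p)T^k+o(1)$. By Rouch\'e's theorem, for each $v$ there are exactly $d$ zeros $T_1(v),\dots,T_d(v)$ in this region, and $|T_j|\asymp1$. The function $\phi(v)=\sum_j\log|T_j(v)|$ is pluriharmonic and periodic.

On $\{\Re w=\eta,\ \Re v=0\}$ we have $P_p=1+o(1)$, and $\log P_p$ has no constant term. Jensen's formula for the annulus $p^{-\eta}\le|T|\le p^\eta$ therefore shows that the mean of $\phi$ on $\Re v=0$ is $-J_p$.

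If (I) fails and $\eta$ is small, then all $|T_j|\ge1$ for large $p$. So $\phi\ge0$, and Harnack's inequality gives $\phi\ll-J_p$ for $|\Re v|\le\eta$. Finally, $-\Re w=\log|T|/\log p$.
\end{proof}

\subsection{A uniqueness lemma.}

In case (II) we shall meet a series of meromorphic functions whose poles accumulate on a line. By Wolff's example \cite{W}, the analytic continuation of such a series need not equal its sum in general. The next lemma shows that here it does. The estimate by Green's functions is the usual one for champagne domains \cite{Ak,OS}.

\begin{lemme}\label{unique}
Let $0<\eps<1$, $d_p=C_0/(p\log p)$ and $r_p=p^{-1-2\eps}$. For large $p$, let $E_p\subset\{-d_p\le\Re w\le0\}$ have $O(\log p)$ points in every unit disc, and put $\delta_p(w)=\min(1,\operatorname{dist}(w,E_p))$. Let $g_p$ be meromorphic on $\C$, with poles in $E_p$, and suppose that
\begin{equation}\label{gp}
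|g_p(w)|\le r_p/\delta_p(w)\qquad\text{whenever }\delta_p(w)\ge r_p .
\end{equation}
Let $f$ be holomorphic near a closed disc $\Delta$ centred on the imaginary axis. If $f=\sum g_p$ on $\Delta\cap\{\Re w>0\}$, then $f=\sum g_p$ on $\Delta\cap\{\Re w<0\}$.
\end{lemme}

\begin{proof}
The series is meromorphic on $\Re w<0$. It suffices to prove the identity on a small closed disc $K$ which lies in the interior of the left half of $\Delta$ and misses every $E_p$. Only the $O(\log p)$ points of $E_p$ within distance $1$ of $\Delta$ matter, and we discard the others.

For large $N$ let $\Delta_N=\Delta\cap\{\Re w\le d_N\}$, where $d_N=C_0/(N\log N)$. This set is convex. So harmonic measure on $\partial\Delta_N$, seen from points of $K$, has uniformly bounded density. The straight side has measure at least some fixed $\omega>0$.

For $z\in E_p$ put
\[
\psi_{p,z}(w)=\frac1{\eps\log p}\log\Big|\frac{w-(4d_p-\bar z)}{w-z}\Big| .
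\]
This is nonnegative and superharmonic on $\Re w<2d_p$. For large $p$ it is at least $1$ on $|w-z|\le r_p$, and it is $O(d_p/\log p)$ on $K$. Since $\sum d_p<\infty$, we can fix a large $p_1$ such that, for every $N$,
\[
\Psi:=\sum_{p_1<p\le N}\ \sum_{z\in E_p}\psi_{p,z}\le\eps\omega/4\qquad\text{on }K .
\]
Let $\Omega_N$ be the union of the corresponding discs $|w-z|<r_p$. It misses $K$. Choose a nonzero polynomial $\pi$, with $|\pi|\le1$ on $\Delta$, which clears the poles near $\Delta$ of the $g_p$ with $p\le p_1$. Put $f_N=\pi\cdot(\sum_{p\le N}g_p-f)$.

By \eqref{gp}, $|f_N|\le N$ on $\Delta\setminus\Omega_N$ for large $N$. Define $u=0$ on $\Omega_N$, and elsewhere
\[
u=\max\big(0,\ \log|f_N|+(\eps-2\Psi)\log N\big).
\]
Since $\Psi\ge1$ on $\Delta_N\cap\partial\Omega_N$, the function $u$ vanishes near this set. So $u$ is continuous on $\Delta_N$ and subharmonic inside.

On a segment or circular arc in $\Delta$, the integral of $r_p/\max(r_p,\delta_p)$ is $O(r_p\log^2p)$. On the straight side of $\Delta_N$ we have $f_N=-\pi\sum_{p>N}g_p$, and $\delta_p\ge r_p$ for $p>N$. Hence on that side
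\[
\int u\le N^\eps\int|f_N|\ll N^\eps\sum_{p>N}r_p\log^2p\ll1 .
\]
On the circular side, outside $\Omega_N$, we have $u\le\eps\log N+|f_N|$, and the integral of $|f_N|$ there is $O(1)$.

It follows that $u\le(1-\omega)\eps\log N+O(1)$ on $K$. Thus $\log|f_N|\le-\frac12\eps\omega\log N+O(1)$ on $K$. Let $N\to\infty$.
\end{proof}

\subsection{Determination of the natural boundary.}

\begin{prop}\label{crit}
If {\rm(I)} or {\rm(II)} holds, $Z$ cannot be continued through $\W(0)$ to a point $s^0$ with real part $\sigma^0$.
\end{prop}

\begin{proof}
Suppose that it can, and that the resulting branch is meromorphic on a small ball $B$ centred at $s^0$. Lemma~\ref{ridge} applies at every point of the convex set $B\cap\W(0)$.

\medskip\noindent\emph{Case {\rm(I)}.}
Let $B'$ be the concentric ball of half the radius. By periodicity, for infinitely many $p$ some component $S$ of $V_p$ contains a point $s^1\in B'\cap\W(0)$. Take $\Gamma$ from Lemma~\ref{ridge}.

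By Lemma~\ref{ax}, there is a smooth point of $S$ near $s^1$ which lies on no other component of any $V_q$, and at which the gradient of a local equation $f$ of $S$ is parallel to no $\mu\in\Gamma$. Choose $u_\mu$ with $\mu\cdot u_\mu=0$ and $\partial_{u_\mu}f\ne0$ at this point. Let $\D=\prod\partial_{u_\mu}$, of order $k$. The most singular term of $\D\log f$ is
\[
(-1)^{k-1}(k-1)!\,f^{-k}\prod_\mu\partial_{u_\mu}f .
\]
So $\D\log Z$ has a pole along an open piece of $S$, and this piece lies in the divisor of $Z$. Different primes give different hypersurfaces $S$. Hence infinitely many components of the divisor of $Z$ meet $B'$, which is impossible.

\medskip\noindent\emph{Case {\rm(II)}.}
We use a consequence of Cauchy's inequalities for Laurent series.
\begin{quote}
$(*)$ If $f(z)$ is holomorphic, periodic and bounded by $M$ for $|\Re z|<2\eta$, then its Fourier terms $c_mp^{-m\cdot z}$ with $\sum|m_i|\ge N$ contribute $O(Mp^{-N\eta})$ for $|\Re z|\le\eta$.
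\end{quote}
Take $4\eta<\eta_0$, and let $p>p_0$ with $p_0$ large. For $|\Re v|<4\eta$, let $1/\lambda_1(v),\dots,1/\lambda_d(v)$ be the zeros in $T$ of $P_p$ with $|\Re w|\le4\eta$. Then $e^{-C_0/p}\le|\lambda_i|\le1$. The number $d$ is bounded and does not depend on $v$. Write
\[
P_p=R_pU_p,\qquad R_p=\prod_i(1-\lambda_i(v)T).
\]
Both factors are holomorphic and periodic, and $U_p$ has no zeros. Factor $Q_p=R'_pU'_p$ in the same way. Let $\partial=\partial/\partial v_j$ for some $j$.

\smallskip\emph{Step 1: the factors $U_p$.}
Let $|\Re w|=2\eta$ and $|\Re v|\le2\eta$. As a Laurent polynomial in $p^{-v_j}$, the function $P_p$ has no zero whose modulus is within a factor $p^\eta$ of $|p^{-v_j}|$. Factoring it gives $\partial\log P_p\ll\log p$. Also $|R_p|\asymp\max(1,|T|^d)$ uniformly in $v$, so $\partial\log R_p\ll1$ by Cauchy's estimate. The maximum principle in $T$ now gives $\partial\log U_p\ll\log p$ on $\B(2\eta)$.

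By $(*)$, on $\B(\eta)$ the function $\partial\log U_p$ equals a combination of the $p^{-\mu\cdot s}$, with $\mu$ in a fixed finite set $\Gamma'\subset\Z^n$, plus $O(p^{-2})$. No nonzero multiple of $\gamma$ is needed in $\Gamma'$. Indeed, the mean of $\partial\log U_p$ over a period in $v_j$ is $\log p$ times a winding number, hence constant. The same holds for $U'_p$.

\smallskip\emph{Step 2: the roots hardly move.}
Suppose that $d\ge1$, and fix $v$ with $|\Re v|\le\eta$. Let $\Phi$ be the Blaschke product of the disc $|\lambda|<1+1/p$ with zeros $\lambda_i(v)$. For $1\le k\le d$, the function
\[
v'\longmapsto\sum_i\Phi(\lambda_i(v'))^k
\]
is holomorphic, periodic, bounded by $d$, and zero at $v$. By $(*)$ with $N=1$, it is $O(p^{-\eta})$ for $|\Re v'|\le\eta$. Newton's identities give $\Phi(\lambda_i(v'))\ll p^{-\eta/d}$. So each $\lambda_i(v')$ is at pseudo-hyperbolic distance $O(p^{-\eta/d^2})$ from some $\lambda_k(v)$.

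These points are within $O(1/p)$ of the boundary of the disc, so the Euclidean distance is $O(p^{-1-\eta/d^2})$. Following the roots continuously from $v$ to $v'$, we can number them so that
\[
|\lambda_i(v')-\lambda_i(v)|\le p^{-1-3\eps}
\]
for a fixed $\eps\in(0,1)$. The same holds for $R'_p$.

Put $g_p=\partial\log(R_p/R'_p)$. For fixed $v$, let $E_p$ be the set of zeros of $R_pR'_p$ in $w$, and use the notation of Lemma~\ref{unique}. Since $|1-\lambda_i(v)T|\gg\delta_p(w)$, we have
\[
R_p(w,v')/R_p(w,v)=1+O\big(p^{-1-3\eps}/\delta_p(w)\big)\qquad\text{if }\delta_p(w)\ge r_p,
\]
and likewise for $R'_p$. Cauchy's estimate in $v'$ gives \eqref{gp} for $|\Re v|\le\eta/2$, if $p_0$ is large enough. In particular $G=\sum_{p>p_0}g_p$ is holomorphic for $\Re w>0$ and meromorphic for $\Re w<0$.

\smallskip\emph{Step 3: $G$ continues across $\Re w=0$.}
A proper analytic set contains no open piece of $\sigma^0+i\R^n$. After moving $\Im s^0$ and shrinking $B$, we may therefore assume that $Z$ and the $h_p$ with $p\le p_0$ are holomorphic and nonzero on $B$, and that $B\subset\B(\eta/2)$.

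Take $\Gamma$ from Lemma~\ref{ridge} at a point of $B\cap\W(0)$. Choose a nonempty product $\D'$ of operators $\partial_u$ with $\gamma\cdot u\ne0$ which kills the elements of $\Gamma\cup\Gamma'$ not parallel to $\gamma$. Then $\D=\D'\partial$ kills $\Gamma$. On $B\cap\W(0)$ we obtain
\[
\D'G=\D\log Z-\sum_{p\le p_0}\D\log h_p-\sum_{p>p_0}\D'\partial\log(U_p/U'_p).
\]
By Step 1, the right side is holomorphic on $B$.

If $\gamma\cdot u\ne0$, then $\partial_u$ is a multiple of $\partial/\partial w$ for a suitable choice of the other linear coordinates. Integrating from a fixed $w_1$ with $\Re w_1>0$, we see that a function on $\Re w>0$ extends holomorphically near $s^0$ whenever its $\partial_u$-derivative does. Apply this to each factor of $\D'$. Thus $G|_{\Re w>0}$ extends holomorphically to a polydisc about $s^0$, which we may take to be the same for all $j$.

\smallskip\emph{Step 4: conclusion.}
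By Lemma~\ref{unique}, applied for each $v$, the extension equals $G$ where $\Re w<0$. So $G$ has no pole in the polydisc.

By (II) and periodicity, the polydisc meets a component $S$ of some $V_p$ with $p>p_0$. By Lemma~\ref{ax}, $w$ is not constant on $S$. So the polydisc contains a smooth point of $S$ with $\Re w<0$ which lies on no other component of any $V_q$, and at which a local equation $f$ has $\partial f/\partial v_j\ne0$ for some $j$. For this $j$, the function $G$ has a pole at that point. This is a contradiction.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{main}]
In case (a), $J_p>0$ for infinitely many $p$ by \eqref{J}. So (I) holds by Lemma~\ref{jensen}.

In case (b), suppose that (I) fails. Partition the primes according to the exponent $e$ attached to $P_p$. On each class, lower by $1$ the $\kappa_\alpha$ with $\alpha\in A_F$ larger than $e$; if there is no such $e$, lower $\kappa_\alpha$ for all $\alpha\in A_F$.

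In \eqref{J}, any product of the monomials $p^{\kappa_\alpha-\kappa_e}X^{\alpha-e}$ that is free of $X$ is a negative \emph{integral} power of $p$. The products of more than $1/\eta$ monomials contribute $O(1/p)$ in total. So the constant term is $O(1/p)$, and $J_p\ge-O(1/p)$. The same applies to $Q_p$. By Lemma~\ref{jensen}, (II) holds.

In both cases Proposition~\ref{crit} applies at every $\sigma^0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Give $X^\alpha X_{n+1}^k$ the degree $\alpha\cdot\sigma+kc$, where $\sigma\in\overline\Pi$. Parts of lowest degree multiply. Hence the tubes of $h_1$ and $h_2$ contain that of $h$, and $[h]_F=[h_1]_F[h_2]_F$.

Write $h_2$ as a Laurent polynomial in $X^{\gamma_2},\dots,X^{\gamma_n}$. By Gauss's lemma, its coefficients generate the unit ideal of $\Q(X_{n+1})[X^{\pm\gamma}]$. This persists at $X_{n+1}=p^{-c}$ for large $p$, so $P_p=h_2(X,p^{-c})$ and $Q_p=1$ satisfy (G). The $\kappa_\alpha$ are integers, and each $a_\alpha(p)$ is a fixed integer plus $O(1/p)$. Theorem~\ref{main}(b), with $L$ the Euler product of $h_1$, gives (i).

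If $[h_2]_F=1$, Proposition~\ref{cont} continues the Euler product of $h_2$ across the relative interior of $F$. This gives (ii).

Under (H), $[h]_F$ is the part of $h$ lying in $\Z[X^\gamma,X_{n+1}]$, so $h_1$ divides it. Hence $h_1$ is a polynomial in one monomial. In case (ii) it is nonconstant and not cyclotomic, and Estermann's theorem gives (iii).
\end{proof}

\section{Proof of Theorem \ref{arith}.}

Fix $\sigma^0$ and suppose that (I) fails. By Proposition~\ref{crit} it suffices to prove (II). We treat each $H$, in the numerator or the denominator, on its own class of primes, lowering the $\kappa_\alpha$ to the weights of $H$. At least one $H$ keeps $A_F$ nonempty, and only such $H$ produce zeros in $\B(\eta)$.

For such an $H$ we have $a_e(p)=b(z(p))+o(1)$, where $b(z)=\sum b_mz^m$ is nonzero and the $b_m$ are algebraic integers. If $|b|>1$ somewhere on $\T^r$, then $J_p>0$ infinitely often, contrary to Lemma~\ref{jensen}. So $|b|\le1$. As in Kurokawa's unitarity criterion \cite{K}, Parseval's identity gives $\sum|b_m|^2\le1$.

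The same inequality holds for every Galois conjugate of $H$. A nonzero algebraic integer whose conjugates all have modulus at most $1$ has modulus $1$. Therefore $b$ is a single monomial of modulus $1$.

Divide $H$ by the corresponding term $b_mt^ky^mX^e$, and expand the logarithm as in \eqref{J}. This gives
\[
J_p=\sum_{0<\nu<1}p^{-\nu}\,\Re\varphi_\nu(z(p))+O(1/p),
\]
where the sum is finite and $\varphi_\nu$ collects the monomials $t^{k'}y^{m'}$ of weight $-\nu$. Since $\nu$ is not an integer, all of these have $m'\ne0$. So $\Re\varphi_\nu$ has mean zero on $\T^r$.

If these functions were not all zero, the nonzero one with least $\nu$ would be positive on an open set. Then $J_p>0$ infinitely often, which is again impossible. Hence $J_p=O(1/p)$, and Lemma~\ref{jensen} gives (II). \qed

\section{Proof of Theorem \ref{sharp}.}

We choose the coefficients one prime at a time, so that later primes correct earlier ones. In one variable such constructions were made for Helson zeta functions by Seip \cite{S}, Bochkov and Romanov \cite{BR}, and Andersson \cite{An}. Here the correction must also pass between different directions in $\N^2$. We begin with a discrete form of Remez's inequality; compare \cite{Y}.

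\begin{lemme}\label{remez}
Divide an interval $I$ into $M$ equal cells. Let $S\subset I$ be a finite set meeting all but at most $\eps M$ of them, where $0<\eps\le1/4$. Let $D$ be a positive integer with $2D\le\eps M$, and put $\Lambda=e^{5D\sqrt\eps}$. For each $x_0\in I$ there are real numbers $u_x$ $(x\in S)$ with $\sum|u_x|\le\Lambda$ and
\[
\Big|e^{-x_0z}-\sum_{x\in S}u_xe^{-xz}\Big|\le\Lambda e^{-D}|e^{-x_0z}|\qquad\text{whenever }|z|\,|I|\le D/10 .
\]
\end{lemme}

\begin{proof}
Let $f$ be a nonconstant real polynomial of degree at most $D$, with $|f|\le1$ on $S$. Since $f^2-1$ has at most $2D$ zeros, $|f|\le1$ on a proportion at least $1-2\eps$ of $I$. Remez's inequality bounds $|f|$ on $I$ by the value of the Chebyshev polynomial of degree $D$ at $(1+2\eps)/(1-2\eps)$. This value is at most $\Lambda$.

By duality there are $u_x$ with $\sum|u_x|\le\Lambda$ such that $f(x_0)=\sum u_xf(x)$ for every polynomial of degree at most $D$. Apply this to the Taylor polynomial of $e^{-(x-x_0)z}$, whose error on $I$ is at most $e^{-D}$.
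\end{proof}

By Ingham \cite{In}, $[x,x+y]$ contains $\sim y/\log x$ primes when $x^{2/3}\le y\le x$. So if $x$ is large and $2D^3\le x^{1/10}$, each of the $2D^3$ cells of $[\log x,\log2x]$ contains at least $x^{7/8}$ numbers $\log q$ with $q>x$. Lemma~\ref{remez} then applies with $\eps=D^{-2}$ and $\Lambda=e^5$. We call this \emph{approximation by primes}.

Put $\rho=\rho_1+\rho_2$. Let $\mu,\nu$ range over $\N^2\setminus\{0\}$, and write $m=|\mu|=\mu_1+\mu_2$. For $\theta\in\T^2$ and $\sigma_1,\sigma_2\ge0$,
\[
\log(1+\rho_1\theta_1p^{-s_1}+\rho_2\theta_2p^{-s_2})=\sum_\mu\theta^\mu e_{p,\mu}(s),
\]
where
\[
e_{p,\mu}(s)=c_\mu p^{-\mu\cdot s},\qquad c_\mu=\frac{(-1)^{m-1}}m\binom m{\mu_1}\rho_1^{\mu_1}\rho_2^{\mu_2},\qquad e^{-O(m)}\le|c_\mu|\le\rho^m .
\]

\begin{lemme}\label{transfer}
If $p_0$ is large, then for each $p\ge p_0$ and each $\mu$ there are numbers $t(p,\mu;q,\nu)$ with $q>p$, finitely many of them nonzero, such that
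\begin{gather}
\Big|e_{p,\mu}(s)-\sum_{q,\nu}t(p,\mu;q,\nu)e_{q,\nu}(s)\Big|\le(pm)^{-3}\qquad\text{for }|s_1|,|s_2|\le\log(pm),\label{A}\\
\sum_\mu|t(p,\mu;q,\nu)|\le q^{-3/4}|\nu|^{-4}\qquad\text{for all }p,q,\nu.\label{B}
\end{gather}
\end{lemme}

\begin{proof}
\emph{First let $m\le p^{1/40}$.} Put $D=\lceil m\log^3p\rceil$. Use approximation by primes with $x=p$, $x_0=\log p$ and $z=\mu\cdot s$, noting that $|z|\le2m\log p$. The error is at most $\exp(5-D+2m\log^2p)$, which gives \eqref{A}. Average over at least $p^{7/8}$ disjoint choices of $S$, each with one point in every cell. The resulting coefficients are supported on $\nu=\mu$ and $p<q\le2p$, and they are $O(p^{-7/8})$. Since $m^4\le p^{1/10}$, they contribute at most half of the bound in \eqref{B}.

\emph{Now let $m>p^{1/40}$.} Put
\[
y=m\log p\le40m\log m,\qquad D=\lceil m\log^3m\rceil,\qquad N=\lfloor m/\log m\rfloor,\qquad M=\lceil m^{3/2}\rceil .
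\]
Let $S$ be the set of Farey fractions of order $N$ in $[0,1]$. Neighbours with denominators $b\le b'$ are at distance $1/(bb')\le2/(bN)$. A gap of length at least $1/M$ therefore has $b\le2M/N$, and such gaps have total length $O(M/N^2)$. So Lemma~\ref{remez} applies with $\eps=m^{-1/3}$ and $\Lambda=e^{o(m)}$. Take $x_0=\mu_1/m$ and $z=y(s_1-s_2)$, and multiply by $e^{-ys_2}$. This approximates $p^{-\mu\cdot s}$ by a combination of the functions
\[
\exp\big(-y(rs_1+(1-r)s_2)\big),\qquad r\in S .
\]
For each $r\in S$ choose $\nu$ with $\nu_1/|\nu|=r$ and $N/2\le|\nu|\le N$. The last function is then $x^{-\nu\cdot s}$, where $\log x=y/|\nu|$. We have $m^{\log p}\le x\le e^{O(\log^2m)}$. Thus $x>p$ and $2D^3\le x^{1/10}$, and approximation by primes replaces $x^{-\nu\cdot s}$ by a combination of the $q^{-\nu\cdot s}$ with $x<q\le2x$.

In both steps $|z|\ll m\log^2m=o(D)$. The total error is at most $\exp(-D+O(m\log^2m))$, which gives \eqref{A}. The quantities $\Lambda$, $q$, $|\nu|$ and $1/|c_\nu|$ are all at most $e^{o(m)}$. Hence
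\[
|t(p,\mu;q,\nu)|\le e^5\Lambda|c_\mu/c_\nu|\le\rho^{m/2}q^{-1}|\nu|^{-4}.
\]
The sum over all $\mu$ with $m>p_0^{1/40}$ is at most half of the bound in \eqref{B}.
\end{proof}

We now choose random points $\theta_q\in\T^2$ for $q\ge p_0$, in increasing order of $q$. Put
\[
\xi_{p,\mu}=\theta_p^\mu-\mathbb E(\theta_p^\mu\mid\theta_{p'},\,p'<p),\qquad
\tau_{q,\nu}=-\sum_{p_0\le p<q}\ \sum_\mu\xi_{p,\mu}\,t(p,\mu;q,\nu).
\]
If $\sum_\nu|\tau_{q,\nu}|\le1/2$, draw $\theta_q$ with density $1+2\Re\sum_\nu\overline{\tau_{q,\nu}}\,\theta^\nu$ with respect to Haar measure. The conditional mean of $\theta_q^\nu$ is then $\tau_{q,\nu}$. Otherwise draw $\theta_q$ uniformly.

By \eqref{B}, $\tau_{q,\nu}$ is a sum of fewer than $q$ martingale differences, each of modulus at most $2q^{-3/4}|\nu|^{-4}$. Azuma's inequality gives
\[
\mathbb P\big(|\tau_{q,\nu}|>\tfrac16|\nu|^{-3}\big)\le4\exp(-c_0|\nu|^2q^{1/2})
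\]
with an absolute $c_0>0$. For large $p_0$ these probabilities have sum less than $1$. Fix an outcome in which none of these events occurs. Since $\sum_\nu|\nu|^{-3}<3$, the first rule is always used, and so $\theta_q^\nu=\xi_{q,\nu}+\tau_{q,\nu}$.

For $\sigma_1,\sigma_2>2$, all the series below converge absolutely by \eqref{B}, and we obtain
\[
\sum_{q\ge p_0}\sum_\nu\theta_q^\nu e_{q,\nu}
=\sum_{p\ge p_0}\sum_\mu\xi_{p,\mu}\Big(e_{p,\mu}-\sum_{q,\nu}t(p,\mu;q,\nu)e_{q,\nu}\Big).
\]
By \eqref{A}, the right side converges uniformly on compact subsets of $\C^2$. The left side is the logarithm of the Euler product over $p\ge p_0$ with $(a_p,b_p)=(\rho_1\theta_{p,1},\rho_2\theta_{p,2})$. The finitely many remaining factors may be chosen freely. \qed

\section{Proof of Theorem \ref{igusa}.}

In each case $R\otimes\Q$ is smooth of pure dimension $d$, where $d=1$ in (i) and $d=0$ in (iii). Let $N(m)=|\mathrm{Hom}(R,\Z/m\Z)|$. The series $f_p(T)=\sum_kN(p^k)T^k$ is rational \cite{De}. The local factor of $Z^{\rm ring}$, in the variables $X=p^{-s}$, equals
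\[
\sum_i\frac{X_i^{n-1}f_p(X_i)}{\prod_{j\ne i}(X_i-X_j)} .
\]
It is a nonzero rational function, so finitely many primes may be ignored.

For large $p$, Hensel's lemma gives $N(p^k)=N(p)p^{(k-1)d}$ for $k\ge1$. Put $\eps_p=1-N(p)/p^d$. The local factor is then $P_p(X)\prod_i(1-p^dX_i)^{-1}$, where
\[
P_p(X)=1-\eps_p+\eps_p\prod_i(1-p^dX_i)=1+\eps_p\sum_{I\ne\emptyset}(-p^d)^{|I|}\prod_{i\in I}X_i .
\]
The denominators contribute $\prod_i\zeta(s_i-d)$, which we place in $L$. If $\eps_p=1$, then $P_p=\prod_i(1-p^dX_i)$. When applying Theorem~\ref{main} we place these factors in $L$ too, and replace them by $1$. If $\eps_p\ne0,1$, then $P_p$ is irreducible and has at least four terms. So (G) holds for every facet.

If $\eps_p\ll p^{-\kappa}$, the sequence is admissible with $\kappa_I=d|I|-\kappa$, and $\W(0)=\mathcal M(d,\kappa)$. Each $A_F$ has a single element $e$, and $|a_e(p)|=p^\kappa|\eps_p|$ when $\eps_p\ne1$.

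(i) Here $\eps_p=t_p/p$, where $t_p$ is the trace of Frobenius, and we take $\kappa=1/2$. Write $t_p=\sqrt p\,\operatorname{tr}g_p$ with $g_p\in SU(2)$. All symmetric power $L$-functions of the curve are meromorphic on $\C$, and $\limsup|t_p|/\sqrt p=2$. These facts are due to Hecke and Deuring for curves with complex multiplication, and are proved in \cite{BGHT} for the others. Apply Proposition~\ref{cont} and Theorem~\ref{main}(a).

(ii) Let $\varrho$ be the Galois representation on the character lattice of the torus. For large $p$ we have $N(p)=\det(p-\varrho(\mathrm{Fr}_p))$. Hence $p\eps_p=\operatorname{tr}\varrho(\mathrm{Fr}_p)+O(1/p)$, and we take $\kappa=1$. The trace is an integer, and it equals $d$ for infinitely many $p$. So Theorem~\ref{main}(b) applies. Proposition~\ref{cont} applies because Artin $L$-functions are meromorphic, by Brauer's theorem.

(iii) For large $p$, $N(p)$ is the value at $\mathrm{Fr}_p$ of the permutation character on the embeddings of the field. So $\eps_p$ is a bounded integer, and it is negative at the completely split primes. With $\kappa=0$ we conclude as in (ii). \qed

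\end{document}
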